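\documentclass{article}
\usepackage{amssymb,amsfonts,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator*{\avg}{avg}
\begin{document}

\title{Mean equicontinuity along arbitrary averaging sequences: relationships with discrete spectrum and maximal inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Garc\'{\i}a-Ramos proved that an ergodic system has discrete spectrum if and only if it is $\mu$-mean equicontinuous, if and only if it is not $\mu$-mean sensitive. We take the means with respect to an arbitrary sequence of probability measures on a countable group, and determine when this theorem holds.

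For abelian groups the first equivalence holds exactly when the sequence satisfies a Tauberian maximal inequality and a Jamison condition. For every countable group we characterize the sequences for which both equivalences hold. Along the primes and along the squares the first is true and the second is false.

For F\o lner sequences, the hypothesis of temperedness used so far cannot simply be dropped, and we find the exact condition that replaces it. We also show that an ergodic measure is mean equicontinuous along every F\o lner sequence if and only if its support is topologically mean equicontinuous.
\end{abstract}

\tableofcontents

\section{Introduction}

Suppose that a countably infinite group $G$ acts by homeomorphisms on a compact metric space $X$ and preserves a Borel probability measure $\mu$. There is a spectral way and a metric way of saying that such a system is orderly. It has discrete spectrum if $L^2(\mu)$ is spanned by finite dimensional invariant subspaces. It is $\mu$-mean equicontinuous if, once a set of small measure is discarded, orbits that start close together stay close on average. At the other extreme, it is $\mu$-mean sensitive if every set of positive measure contains two points whose orbits are, on average, a definite distance apart.

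Garc\'{\i}a-Ramos \cite{GR} proved that for ergodic actions of $\Z_+^d$, with averages over cubes, discrete spectrum, $\mu$-mean equicontinuity and the absence of $\mu$-mean sensitivity are the same property. Huang-Li-Thouvenot-Xu-Ye \cite{HLTXY} removed ergodicity from the first equivalence. Yu-Zhang-Zhang \cite{YZZ} extended it to countable amenable groups, with averages over a tempered F\o lner sequence, so that Lindenstrauss's pointwise ergodic theorem \cite{Lin} applies. Locally compact groups are studied in \cite{HMXZ}. Recently Li-Yu-Zhong \cite{LYZ} gave a version for a single partition, and left open whether temperedness is needed. Cai \cite{Cai} studied averages along subsequences of the integers and asked what happens along the primes (Question 4.13).

Discrete spectrum does not depend on a method of averaging, but the other two properties do. We allow any sequence $\nu=(\nu_n)$ of probability measures on $G$, and ask when the following statements are true.
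\begin{itemize}
\item[(E)] A system has discrete spectrum if and only if it is $\mu$-mean equicontinuous along $\nu$.
\item[(D)] An ergodic system has discrete spectrum if and only if it is not $\mu$-mean sensitive along $\nu$.
\end{itemize}

For abelian groups the answer involves three conditions. The sequence is \emph{Tauberian} if for each $\alpha>0$ there is a constant $C$ such that
\[
\big|\{h\in G:\sup_n\nu_n(Eh^{-1})>\alpha\}\big|\le C|E|\qquad\text{for every finite }E\subset G.
\]
It is \emph{Jamison} if, for some $\delta>0$, all but countably many characters $\chi$ satisfy $\sup_n\int|\chi-1|\,d\nu_n>\delta$. It is \emph{Bohr confined} if it asymptotically puts almost all of its mass on closed sets of arbitrarily small Haar measure in compactifications of $G$. Our main result (Theorem \ref{principal}) states that, for every countably infinite abelian group and every $\nu$,
\begin{align*}
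\text{(E)}&\iff \nu\text{ is Tauberian and Jamison},\\
\text{(D)}&\iff \nu\text{ is Tauberian and not Bohr confined}.
\end{align*}
No invariance, convergence or monotonicity is assumed of $\nu$. It follows that along the primes, and along the squares, (E) is true and (D) is false (Example \ref{primes}).

For an arbitrary countable group, amenable or not, we show that (D) holds if and only if $\nu$ is Tauberian on every compactification and is not confined in the sense of Definition \ref{confined}. In that case (E) holds too (Corollary \ref{general}).

Let $G$ be amenable, and let $N$ be the common kernel of its finite dimensional unitary representations. For every F\o lner sequence we obtain (Theorem \ref{folner}):
\begin{align*}
\text{(E)}\iff\text{(D)}&\iff\text{the sequence is Tauberian on }G/N\\
&\iff\text{the pointwise ergodic theorem holds along it}\\
&\qquad\quad\text{for bounded functions in all actions of }G/N.
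\end{align*}
This settles the role of temperedness. It can be replaced by a condition weaker than every $L^p$ maximal inequality with $p<\infty$, and it can be dropped altogether if and only if $G/N$ is finite. One may also fix the system and vary the sequence. An ergodic system turns out to be $\mu$-mean equicontinuous along every F\o lner sequence exactly when the support of $\mu$ is mean equicontinuous in the topological sense (Theorem \ref{topological}).

Several of the tools are classical. Tauberian conditions come from differentiation theory \cite{CF}, and their link with almost everywhere convergence for bounded functions is a form of the Banach principle for $L^\infty$ \cite{BJ}. The Jamison condition adapts one of Badea-Grivaux \cite{BG} (see \cite{Dev} for abelian groups). Other sources are indicated where they are used.

We work only with discrete groups, and we do not discuss the mean sensitive pairs of \cite{GR}. For confined sequences on nonabelian groups we do not characterize (E).

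\section{Dynamical systems and averaging sequences}

Throughout, $G$ is a countably infinite group with identity $e$. A \textbf{system} $(X,\mu)$ is an action of $G$ by homeomorphisms on a compact space $X$ with metric $d\le1$, together with an invariant Borel probability measure. An \textbf{action} $(Y,m)$ is a measure preserving action on a standard probability space. We write $\mathcal I$ for its invariant $\sigma$-algebra. The shift is given by $(hx)_g=x_{gh}$. F\o lner sequences are left F\o lner sequences, and $\avg_F$ is the average over a finite set $F$.

We use the following standard facts \cite{KL,Zim}. The closed span $H_c$ of the finite dimensional invariant subspaces of $L^2(\mu)$ consists of the functions with precompact orbit. It equals $L^2(\mathcal K)$ for an invariant $\sigma$-algebra $\mathcal K$, and \textbf{discrete spectrum} means $H_c=L^2(\mu)$. Invariant functions on $(X^r,\mu^r)$ are $\mathcal K^{\otimes r}$-measurable. If $G$ is abelian, functions orthogonal to $H_c$ have nonatomic spectral measures.

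\subsection{Mean equicontinuity and mean sensitivity}

An \textbf{averaging sequence} is any sequence $\nu=(\nu_n)$ of probability measures on $G$. Finite sets are identified with their uniform measures. For $\varphi:G\to\mathbb C$ we put
\[
\nu_n(\varphi):=\sum_g\varphi(g)\nu_n(g),\qquad\|\varphi\|_*:=\sup_n\nu_n(|\varphi|).
\]
For a function $f$ on a space where $G$ acts we put
\[
f_x(g):=f(gx),\qquad A_nf(x):=\nu_n(f_x),\qquad Mf(x):=\|f_x\|_*.
\]
The \textbf{Besicovitch pseudometric} along $\nu$ is
\[
d_\nu(x,y):=\limsup_{n\to\infty}\sum_gd(gx,gy)\nu_n(g).
\]

\begin{definition}
A system is \textbf{$\mu$-mean equicontinuous} along $\nu$ if for every $\kappa>0$ there is a compact set $Q$, with $\mu(Q)>1-\kappa$, on which $d_\nu(x,y)\to0$ uniformly as $d(x,y)\to0$. It is \textbf{$\mu$-mean sensitive} along $\nu$ if, for some $\eps>0$, every Borel set of positive measure has $d_\nu$-diameter greater than $\eps$. It is \textbf{$\mu$-mean expansive} along $\nu$ if, for some $\eps>0$, we have $d_\nu>\eps$ almost everywhere on $X\times X$.
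\end{definition}

For cubes these are the notions of \cite{GR}. Expansivity clearly implies sensitivity. Conversely, if $\{d_\nu\le\eps\}$ has positive measure, then by Fubini's theorem so does some $d_\nu$-ball of radius $\eps$. So the two notions coincide for every $\nu$. Both exclude $\mu$-mean equicontinuity.

A pseudometric $\rho$ on $X$ is \textbf{$\mu$-separable} if, for every $\eps>0$, almost all of $X$ is covered by countably many Borel sets of $\rho$-diameter at most $\eps$. For $f\in C(X)$ let $\rho_f(x,y):=\|f_x-f_y\|_*$. Versions of the next lemma appear in \cite{GR,HLTXY,Cai}.

\begin{lemma}\label{separable}
The following are equivalent.

1) The system is $\mu$-mean equicontinuous along $\nu$.

2) $d_\nu$ is $\mu$-separable.

3) $\rho_f$ is $\mu$-separable for every $f\in C(X)$.

4) $\rho_f$ is $\mu$-separable for every $f$ in some subset of $C(X)$ that separates points.
\end{lemma}

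\begin{proof}
The implications $1)\Rightarrow2)$ and $3)\Rightarrow4)$ are clear.

$2)\Rightarrow1)$ For each $j$ take finitely many disjoint compact sets of $d_\nu$-diameter at most $1/j$ whose union $Q_j$ has measure greater than $1-\kappa2^{-j}$. These sets are at positive distance from each other, so $Q=\bigcap_jQ_j$ works.

$2)\Rightarrow3)$ Given $\eps$, choose $L>0$ with $|f(x)-f(y)|\le\eps+Ld(x,y)$. Let $A$ have $d_\nu$-diameter at most $\eps/L$ and fix $x_0\in A$. Then $A$ is the union over $l$ of the sets
\[
\{x\in A:\nu_n(|f_x-f_{x_0}|)\le3\eps\text{ for all }n\ge l\}.
\]
The pseudometrics $\nu_n(|f_x-f_y|)$, $n<l$, are continuous. So each of these sets splits into finitely many Borel sets of $\rho_f$-diameter at most $6\eps$.

$4)\Rightarrow2)$ By compactness, for every $\eps$ there are $L>0$ and $f_1,\dots,f_k$ in the given subset with
\begin{equation}\label{metric}
d(x,y)\le\eps+L\sum_i|f_i(x)-f_i(y)|.
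\end{equation}
Hence $d_\nu\le\eps+L\sum_i\rho_{f_i}$.
\end{proof}

Inequality (\ref{metric}) also shows that none of our notions depends on the metric.

\subsection{Tauberian sequences}

A \textbf{compactification} of $G$ is a compact metrizable group $K$ with a homomorphism $\iota:G\to K$ that has dense image. With left translations and Haar measure $m_K$, it is an ergodic system with discrete spectrum. Let $N$ be the intersection of the kernels of the finite dimensional unitary representations of $G$. It acts trivially on every compactification. Since $G$ is countable, some compactification has kernel exactly $N$. If $G$ is abelian or residually finite then $N$ is trivial.

\begin{definition}
Let $G$ preserve a measure $m$ on a space $Y$. We say $\nu$ is \textbf{Tauberian on $Y$} if for every $\alpha>0$ there is $C(\alpha)<\infty$ such that
\[
m\{M1_E>\alpha\}\le C(\alpha)\,m(E)\qquad\text{for every measurable }E\subset Y.
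\]
On $G$ and $G/N$ we use counting measure. \textbf{Tauberian} alone means Tauberian on $G$.
\end{definition}

Suppose $m$ is a probability, $\nu$ is Tauberian on $Y$ and $|u|\le1$. Since $Mu\le\eta+M1_{\{|u|>\eta\}}$, for every $\eta>0$ we have
\begin{equation}\label{cont}
\int Mu\,dm\le2\eta+C(\eta)\,m\{|u|>\eta\}.
\end{equation}
In particular $Mu_k\to0$ in $L^1$ if the $u_k$ are uniformly bounded and tend to $0$ in measure.

Part b) of the next lemma is Calder\'on's transference principle \cite{Cal}.

\begin{lemma}\label{transfer}
a) If $\nu$ is Tauberian on every compactification, then it is Tauberian on $G/N$ and on every system with discrete spectrum.

b) If $G$ is amenable and $\nu$ is Tauberian on $G/N$, then it is Tauberian, with the same constants, on every action where $N$ acts trivially. In particular it is Tauberian on every compactification.
\end{lemma}

\begin{proof}
a) Embed $G/N$ in a compactification $K$. Let $E\subset G/N$ be finite and let $H$ be a finite subset of $\{M1_E>\alpha\}$. Choose a neighbourhood $V$ of the identity of $K$ such that the sets $hV$, $h\in H$, are disjoint. Since $M1_{EV}>\alpha$ on $HV$, we get $|H|m_K(V)\le C(\alpha)|E|m_K(V)$.

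Now let $(X,\mu)$ have discrete spectrum. The closure $K$ of the image of $G$ in $\mathrm{Aut}(X,\mu)$, with the weak topology, is a compactification. For Borel $E\subset X$ the map $k\mapsto1_E\circ k$ is continuous from $K$ to $L^1(\mu)$. So there is a measurable $\widetilde E\subset K\times X$ with $1_{\widetilde E}(k,\cdot)=1_E\circ k$ for almost every $k$. Its sections $\widetilde E^x\subset K$ satisfy $M1_{\widetilde E^x}(k)=((M1_E)\circ k)(x)$ for almost every $(k,x)$. By Fubini's theorem,
\[
\mu\{M1_E>\alpha\}=\int m_K\{M1_{\widetilde E^x}>\alpha\}\,d\mu(x)\le C(\alpha)\mu(E).
\]

b) Regard the $\nu_n$ as measures on $G/N$. For $l\ge1$ and finite $S\subset G/N$ let $M'u(y)=\max_{n\le l}\sum_{g\in S}u(gy)\nu_n(g)$. Let $F\subset G/N$ be finite and put $E_y=\{h\in SF:hy\in E\}$. If $h\in F$ and $M'1_E(hy)>\alpha$, then $M1_{E_y}(h)>\alpha$. So there are at most $C(\alpha)|E_y|$ such $h$. Integrating in $y$ gives
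\[
|F|\,m\{M'1_E>\alpha\}\le C(\alpha)|SF|\,m(E).
\]
Let $F$ run through a F\o lner sequence, and then let $l$ and $S$ increase.
\end{proof}

The next lemma uses Stein's method of random translations \cite{St}.

\begin{lemma}\label{sweep}
If $\nu$ is not Tauberian on a compactification $K$, there are $\alpha>0$ and Borel sets $E_j\subset K$ such that $m_K(E_j)\to0$ and, for every $l$,
\[
m_K\{\sup_{n\ge l}A_n1_{E_j}>\alpha\}\longrightarrow1\qquad(j\to\infty).
\]
\end{lemma}

\begin{proof}
Choose $\alpha$ for which no constant $C(\alpha)$ exists. For each $j$ there is $E$ such that $E'=\{M1_E>\alpha\}$ has measure $b>j^2m_K(E)$. Let $r=\lceil j/b\rceil$, and choose $k_1,\dots,k_r\in K$ independently and uniformly. The complement of $\bigcup_iE'k_i$ has expected measure $(1-b)^r\le\exp(-j)$. Fix a choice for which its measure is at most $\exp(-j)$, and put $E_j=\bigcup_iEk_i$.

Then $m_K(E_j)\le(j+1)/j^2$. Right translations commute with $M$, so $M1_{E_j}>\alpha$ on $\bigcup_iE'k_i$. Finally, for each fixed $n$ we have $A_n1_{E_j}\to0$ in $L^1$, so the indices $n<l$ may be discarded.
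\end{proof}

\section{Measure theoretical results}

We first find the exact range of each of two implications, for all groups. We then specialize to abelian groups, where the conditions can be made explicit.

\subsection{$\mu$-Mean equicontinuity}

The first implication below follows the approximation argument of \cite{YZZ}, with (\ref{cont}) in place of the pointwise ergodic theorem. The last one is a category argument in the spirit of \cite{dJR}.

\begin{theorem}\label{tauber}
For any averaging sequence $\nu$ the following are equivalent.

1) $\nu$ is Tauberian on every compactification of $G$.

2) Every system with discrete spectrum is $\mu$-mean equicontinuous along $\nu$.

3) No ergodic shift invariant measure $\mu$ on $\{0,1\}^G$ with discrete spectrum is $\mu$-mean expansive along $\nu$.
\end{theorem}

\begin{proof}
$1)\Rightarrow2)$ Let $f\in C(X)$ with $|f|\le1$. Let $p$ belong to a finite dimensional invariant subspace with orthonormal basis $P=(p_1,\dots,p_k)$. On an invariant set of full measure, $P(gx)=\pi(g)P(x)$ for a unitary representation $\pi$, and $p$ is a linear function of $P$. Let $q$ be the composition of $p$ with the nearest point retraction of $\mathbb C$ onto the closed unit disc. Then $|f-q|\le|f-p|$, and on that invariant set
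\begin{equation}\label{q}
|q(gx)-q(gy)|\le\|p\|_2\,|P(x)-P(y)|\qquad\text{for all }g\in G.
\end{equation}
Therefore
\[
\rho_f(x,y)\le M(f-q)(x)+M(f-q)(y)+\|p\|_2\,|P(x)-P(y)|.
\]
So, up to a null set, $\{M(f-q)\le\eps\}$ splits into countably many Borel sets of $\rho_f$-diameter at most $3\eps$. By Lemma \ref{transfer} and (\ref{cont}), its measure tends to $1$ as $p\to f$ in $L^2$. Now apply Lemma \ref{separable}.

$2)\Rightarrow3)$ is clear.

$3)\Rightarrow1)$ Suppose $\nu$ is not Tauberian on $K$. Write $m=m_K$, take $\alpha$ and $E_j$ from Lemma \ref{sweep}, and let $c=\alpha/3$. For Borel $B\subset K$ define
\[
\rho_n^B(x,y):=\sum_g|1_B(gx)-1_B(gy)|\,\nu_n(g),\qquad R_l(B):=\{\sup_{n\ge l}\rho_n^B>c\}\subset K\times K.
\]
We have $\|\rho_n^B-\rho_n^{B'}\|_1\le2m(B\triangle B')$. Hence
\begin{equation}\label{lsc}
m(B_j\triangle B)\to0\quad\text{implies}\quad(m\times m)\big(R_l(B)\setminus R_l(B_j)\big)\to0.
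\end{equation}
Thus $\mathcal O_l:=\{B:(m\times m)(R_l(B))>1-1/l\}$ is open in the measure algebra of $K$, which is a complete metric space.

We claim that $\mathcal O_l$ is dense. Given $B$, let $B_j=B\triangle E_j$, so that $B_j\to B$. For $x$ outside a set of measure $o(1)$ there is a least $n=n_j(x)\ge l$ with $A_n1_{E_j}(x)>\alpha$. For each such $x$ we have $\int A_{n_j(x)}1_{E_j}(y)\,dm(y)=m(E_j)$. By Markov's inequality, all pairs $(x,y)$ outside a set of measure $o(1)$ satisfy
\[
\rho_n^{E_j}(x,y)\ge A_n1_{E_j}(x)-A_n1_{E_j}(y)>2c,\qquad n=n_j(x).
\]
Since $\rho_n^{E_j}\le\rho_n^B+\rho_n^{B_j}$, every such pair lies in $R_l(B)\cup R_l(B_j)$. Together with (\ref{lsc}) this gives $(m\times m)(R_l(B_j))\to1$, proving the claim.

By Baire's theorem there is $B\in\bigcap_l\mathcal O_l$. The sets $R_l(B)$ decrease with $l$, so each has full measure, and $\limsup_n\rho_n^B\ge c$ almost everywhere. Let $\mu$ be the image of $m$ under $x\mapsto(1_B(gx))_{g\in G}$. As a factor of $K$, it is ergodic and has discrete spectrum. For a metric on $\{0,1\}^G$ with $d(x,y)\ge|x_e-y_e|$ we have $d_\nu\ge c$ almost everywhere, contrary to 3).
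\end{proof}

\subsection{$\mu$-Mean sensitivity}

Sensitivity can fail because the averages only see a small part of the space.

\begin{definition}\label{confined}
We say $\nu$ is \textbf{confined} if for every $\delta>0$ there are an ergodic action $(Y,m)$ and sets $A,B\subset Y$, with $m(A)>0$ and $m(B)<\delta$, such that
\[
\liminf_{n\to\infty}\nu_n\{g:gy\in B\}>1-\delta\qquad\text{for every }y\in A.
\]
We say $\nu$ is \textbf{ergodic} if $A_nu\to\int u\,dm$ in $L^2$ for every ergodic action and every $u\in L^2(m)$.
\end{definition}

F\o lner sequences are ergodic. An ergodic sequence is not confined: integrating the displayed inequality over $A$ and using Fatou's lemma gives $m(B)\ge1-\delta$, which is impossible for $\delta\le1/2$.

\begin{theorem}\label{sensitive}
Every ergodic system without discrete spectrum is $\mu$-mean sensitive along $\nu$ if and only if $\nu$ is not confined. In that case every system, ergodic or not, that is $\mu$-mean equicontinuous along $\nu$ has discrete spectrum.
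\end{theorem}

\begin{proof}
Suppose $\nu$ is not confined, and fix $\delta$ for which the condition in Definition \ref{confined} fails. Let $(X,\mu)$ be any system without discrete spectrum. We will find $\eps>0$ and an invariant set $X'$ of positive measure all of whose Borel subsets of positive measure have $d_\nu$-diameter greater than $\eps$. This rules out $\mu$-mean equicontinuity, and it is $\mu$-mean sensitivity when $\mu$ is ergodic.

Let $\mu_x$ be the conditional measures of $\mu$ given $\mathcal K$. Let $a(x)$ be the mass of the largest atom of $\mu_x$, or $0$ if there is none. Let $b_\eta(x)$ be the supremum of the $\mu_x$-measures of open balls of radius $\eta$. The function $a$ is invariant, and by compactness $b_\eta$ decreases to $a$ as $\eta\to0$.

Since $\mathcal K$ is not the whole $\sigma$-algebra, $a<1$ on a set of positive measure. Choose $r$ with $\mu\{a^r<\delta\}>0$. As $\E(b_\eta^r\mid\mathcal I)\to a^r$, we can choose $\eta$ so that
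\[
X':=\{\E(b_\eta^r\mid\mathcal I)<\delta\}
\]
has positive measure. In $(X^{r+1},\mu^{r+1})$ consider
\[
B:=\{(x_0,\dots,x_r):d(x_0,x_i)<\eta\text{ for }1\le i\le r\}.
\]
Integrating first in the last $r$ coordinates, we get
\[
\E(1_B\mid\mathcal K^{\otimes(r+1)})\le\prod_{i=1}^rb_\eta(x_i)\le\frac1r\sum_{i=1}^rb_\eta(x_i)^r.
\]
Invariant functions on $X^{r+1}$ are $\mathcal K^{\otimes(r+1)}$-measurable. Also, the projection of a function of one coordinate onto the invariant functions is again a function of that coordinate, since it lies in the closed convex hull of its orbit. It follows that $\E(1_B\mid\mathcal I)<\delta$ almost everywhere on $(X')^{r+1}$.

Choose $\eps>0$ with $r\eps/\eta<\delta$. Suppose $A\subset X'$ has positive measure and $d_\nu$-diameter at most $\eps$. Every $x\in A^{r+1}$ satisfies
\[
\limsup_n\nu_n\{g:gx\notin B\}\le\frac1\eta\sum_{i=1}^rd_\nu(x_0,x_i)<\delta.
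\]
The ergodic component $\lambda$ of $\mu^{r+1}$ at almost every point of $A^{r+1}$ has $\lambda(A^{r+1})>0$ and $\lambda(B)<\delta$. This contradicts the choice of $\delta$.

Now suppose $\nu$ is confined. Take finite sets $S_j$ increasing to $G$, and $\delta_j>0$ with $\sum_j|S_j|\delta_j<1$. Let $A^j,B^j$ be sets given by Definition \ref{confined} for $\delta_j$. By passing to an ergodic joining, we may assume that they all lie in one ergodic action $(Y,m)$. The set $R=Y\setminus\bigcup_jS_jB^j$ has positive measure.

Take the product of $Y$ with the uniform Bernoulli shift on $\{0,1\}^G$, which is ergodic. Let $\mu$ be the image of the product measure under the equivariant map
\[
(y,\omega)\longmapsto x=\big(1_R(gy)\,\omega_g\big)_{g\in G}\in\{0,1\}^G.
\]
For $g\ne h$ we have $\int|x_g-x_h|^2d\mu\ge m(R)/2$. So the orbit of the function $x_e$ is not precompact, and $\mu$ does not have discrete spectrum.

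If $gy\in B^j$, then $gx$ vanishes on $S_j$. Hence the Borel set
\[
\big\{x:\liminf_n\nu_n\{g:gx\text{ vanishes on }S_j\}\ge1-\delta_j\big\}
\]
has measure at least $m(A^j)>0$. Its $d_\nu$-diameter is at most $2\delta_j$ plus the diameter of a cylinder over $S_j$, and this tends to $0$. So the system is not $\mu$-mean sensitive along $\nu$.
\end{proof}

Theorems \ref{tauber} and \ref{sensitive} together give the following.

\begin{corollary}\label{general}
Let $G$ be any countably infinite group and $\nu$ any averaging sequence. Then (D) holds if and only if $\nu$ is Tauberian on every compactification and is not confined. In that case (E) holds as well.

If $\nu$ is ergodic, then (E) and (D) are both equivalent to $\nu$ being Tauberian on every compactification.
\end{corollary}

\subsection{Abelian groups}

In this subsection $G$ is abelian, with dual group $\widehat G$. By Lemma \ref{transfer}, $\nu$ is Tauberian if and only if it is Tauberian on every compactification. It is then Tauberian on all actions, with common constants $C(\alpha)$. We write $\T$ for the unit circle with its Haar measure. Characters $\chi_1,\dots,\chi_r$ define a rotation action on $\T^r$ by $gz=(\chi_1(g)z_1,\dots,\chi_r(g)z_r)$.

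\begin{definition}
We say $\nu$ is \textbf{Jamison} if there is $\delta>0$ such that $\|\chi-1\|_*>\delta$ for all but countably many $\chi\in\widehat G$.

We say $\nu$ is \textbf{Bohr confined} if for every $\delta>0$ there are a compactification $\iota:G\to K$ and a closed set $L\subset K$ with $m_K(L)<\delta$ and $\liminf_n\nu_n(\iota^{-1}L)>1-\delta$.
\end{definition}

The next construction is modelled on the Gaussian systems that Eisner-Grivaux \cite{EG} associate with non-Jamison sequences of integers.

\begin{proposition}\label{gauss}
If $\nu$ is not Jamison, there is a nontrivial weakly mixing system that is $\mu$-mean equicontinuous along $\nu$.
\end{proposition}

\begin{proof}
Let $\varrho$ be an invariant metric on $\widehat G$. Each set $\{\chi:\|\chi-1\|_*\le\delta\}$ is uncountable, so it contains distinct elements that are arbitrarily $\varrho$-close. Taking quotients of such elements, we find characters $\chi_j\ne1$ with
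\[
\|\chi_j-1\|_*\le4^{-j},\qquad\varrho(\chi_{j+1},1)<\varrho(\chi_j,1)/3.
\]
The map $t\mapsto\chi^t:=\prod_j\chi_j^{t_j}$ from $\{0,1\}^{\mathbb N}$ to $\widehat G$ is continuous and injective. So the image $\sigma$ of the uniform measure $dt$ is nonatomic. For finite $S\subset\mathbb N$ consider the Walsh coefficient
\[
a_S(g):=\int\chi^t(g)\,(-1)^{\sum_{j\in S}t_j}\,dt.
\]
Flipping $t_j$ shows that $|a_S|\le|\chi_j-1|$ when $j\in S$. Hence $\sum_S\|a_S\|_*\le1+\sum_j2^{j-1}4^{-j}<\infty$.

Let $\xi_S$ be independent standard complex Gaussian variables, and put $Z_g=\sum_S\xi_Sa_S(g)$. By Parseval's identity, $\E Z_g\overline{Z_h}=\int\chi(gh^{-1})\,d\sigma$; also $\E Z_gZ_h=0$. So $Z$ is a stationary Gaussian process with nonatomic spectral measure, and is therefore weakly mixing \cite{KL}. Almost surely $\sum_S|\xi_S|\,\|a_S\|_*<\infty$. So the path $Z$ almost surely lies in the $\|\cdot\|_*$-closed span of the $a_S$, which is separable.

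The map $\psi(z)=z/(1+|z|)$ is injective and $1$-Lipschitz. Let $X$ be the full shift whose alphabet is the closed unit disc, and let $\mu$ be the law of $(\psi(Z_g))_g$. For $f(x)=x_e$ we have $f_x=x$, so $\rho_f$ is $\mu$-separable. Since $G$ is abelian, $\rho_{f\circ h}(x,y)=\rho_f(hx,hy)$, which is $\mu$-separable as well. The functions $f\circ h$ separate points, and Lemma \ref{separable} applies.
\end{proof}

For the converse we first pass to the spectral side. Approximation by step functions is used in a similar way in \cite{VZP,YZZ}.

\begin{lemma}\label{tau}
Suppose some system without discrete spectrum is $\mu$-mean equicontinuous along $\nu$. Then for every $\eps>0$ there is a nonatomic probability measure $\tau$ on $\widehat G$ with
\[
\sup_n\int\nu_n(|\chi-1|)\,d\tau(\chi)\le\eps.
\]
\end{lemma}

\begin{proof}
We first show that for all $f\in L^2(\mu)$ and $\eps>0$ there is a finite dimensional subspace $V$ with
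\begin{equation}\label{tight}
\sup_n\sum_g\mathrm{dist}(f\circ g,V)\,\nu_n(g)\le\eps.
\end{equation}
By density and scaling we may assume that $f$ is continuous and $|f|\le1$. By Lemma \ref{separable}, $X$ has a finite partition into one set of measure less than $\eta$ and sets of $\rho_f$-diameter at most $\eta$. Let $V$ be the space of functions constant on its cells. Summing over the cells $B$ of positive measure,
\[
\mathrm{dist}(f\circ g,V)^2=\sum_B\frac1{2\mu(B)}\int_{B\times B}|f(gx)-f(gy)|^2\,d\mu\,d\mu.
\]
Since $|f(gx)-f(gy)|\le2$, the $\nu_n$-average of this expression is at most $3\eta$. This proves (\ref{tight}).

Now take a unit vector $f\perp H_c$. Its spectral measure $\sigma$ is nonatomic. Its cyclic subspace is isometric to $L^2(\sigma)$, with $f\circ g$ corresponding to $e_g(\chi):=\chi(g)$. Projecting $V$ orthogonally into the cyclic subspace preserves (\ref{tight}), so we may assume $V\subset L^2(\sigma)$.

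Choose a finite partition of $\widehat G$ whose conditional expectation $\Pi$ moves each unit vector of $V$ by at most $\eps$. Then $\|e_g-\Pi e_g\|\le\mathrm{dist}(e_g,V)+\eps$. Pick a cell with probability equal to its $\sigma$-measure, and pick $\chi',\chi''$ independently from $\sigma$ conditioned on that cell. The law $\tau$ of $\chi'\overline{\chi''}$ is nonatomic, and
\[
\int|\chi(g)-1|^2\,d\tau(\chi)=2\|e_g-\Pi e_g\|^2.
\]
Hence $\int\nu_n(|\chi-1|)\,d\tau\le2\sqrt2\,\eps$ for every $n$.
\end{proof}

The lemma gives characters that are almost invariant for each $n$ separately, whereas the Jamison condition concerns all $n$ at once. The Tauberian condition closes this gap.

\begin{proposition}\label{jamison}
If $\nu$ is Tauberian and Jamison, then every system that is $\mu$-mean equicontinuous along $\nu$ has discrete spectrum.
\end{proposition}

\begin{proof}
Let $\delta\in(0,1)$ be as in the Jamison condition, and let $C=C(\delta/8)$. Let $I\subset\T$ be an arc of length $\delta/2$, and $\beta$ its Haar measure. Fix $r$ with $r\beta>2C$. Choose $\eta>0$ so small that the measure $\beta'$ of the $\eta$-neighbourhood $I'$ of $I$ satisfies $(1-\beta')^{r-1}\ge(1-\beta)^r/2$. Choose $\eps>0$ with $r^2\eps/\eta<\delta/8$.

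Suppose the conclusion fails, and take $\tau$ from Lemma \ref{tau}. Since $\tau$ is nonatomic, for $\tau$-almost every $\chi$ there is a least $n=n(\chi)$ with $\nu_n(|\chi-1|)>\delta$. Choose $\chi_1,\dots,\chi_r$ independently with law $\tau$, and put $n_i=n(\chi_i)$. For $i\ne j$, independence gives $\E\,\nu_{n_i}(|\chi_j-1|)\le\eps$. So we can fix the characters in such a way that
\[
\nu_{n_i}(|\chi_i-1|)>\delta\ \text{ for all }i,\qquad\sum_{i\ne j}\nu_{n_i}(|\chi_j-1|)\le r^2\eps.
\]
As $|\chi_i-1|\le2$, the first inequality gives $\nu_{n_i}\{|\chi_i-1|>\delta/2\}>\delta/4$. By Markov's inequality the set
\[
G_i:=\{g:|\chi_i(g)-1|>\delta/2,\text{ and }|\chi_j(g)-1|<\eta\text{ for all }j\ne i\}
\]
therefore has $\nu_{n_i}(G_i)>\delta/8$.

In the rotation action on $\T^r$ consider
\[
E:=(\T\setminus I)^r,\qquad U_i:=\{z:z_i\in I,\text{ and }z_j\notin I'\text{ for all }j\ne i\}.
\]
If $z\in U_i$ and $g\in G_i$, then $gz\in E$. So $M1_E>\delta/8$ on each of the disjoint sets $U_i$. Their total measure is $r\beta(1-\beta')^{r-1}$, which exceeds $C(1-\beta)^r$. Since $E$ has measure $(1-\beta)^r$, this contradicts the Tauberian inequality.
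\end{proof}

It remains to reduce confinement to compactifications. We use Maurey's empirical method and symmetrization (see \cite{LT}). The idea that a maximal inequality forces such an approximation property goes back to Bourgain \cite{Bent}.

\begin{lemma}\label{sampling}
Let $\nu$ be Tauberian, let $(F_k)$ be a F\o lner sequence, and let $\varphi(g)=\int\chi(g)\,d\lambda(\chi)$ for a complex Borel measure $\lambda$ on $\widehat G$. For every $\eps>0$ there is a finite linear combination $p$ of characters with
\[
\|\varphi-p\|_*<\eps\qquad\text{and}\qquad\liminf_k\avg_{F_k}|\varphi-p|<\eps.
\]
\end{lemma}

\begin{proof}
We may assume that $|\lambda|$ is a probability. Write $d\lambda=c\,d|\lambda|$ with $|c|=1$. Choose $\chi_1,\dots,\chi_r$ independently with law $|\lambda|$, and put $c_j=c(\chi_j)$ and $p=\frac1r\sum_jc_j\chi_j$. For each $g$ we have $\E p(g)=\varphi(g)$ and $\E|\varphi(g)-p(g)|^2\le1/r$. By Fatou's lemma, the second quantity in the statement has expectation at most $r^{-1/2}$.

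For the first quantity, compare $p$ with an independent copy and insert independent uniform signs $s_j$. This gives
\[
\E\|\varphi-p\|_*\le2\,\E\Big\|\frac1r\sum_js_jc_j\chi_j\Big\|_*.
\]
Fix the $\chi_j$, let $z$ be uniform on $\T^r$, and realize the signs as $s_j=\mathrm{sign\,Re}(z_j\overline{c_j})$. Then $\E(z_j\mid s_1,\dots,s_r)=\frac2\pi s_jc_j$. By Jensen's inequality,
\[
\E_s\Big\|\frac1r\sum_js_jc_j\chi_j\Big\|_*\le\frac\pi2\int_{\T^r}\Big\|\frac1r\sum_jz_j\chi_j\Big\|_*dz=\frac\pi2\int_{\T^r}Mu\,dz.
\]
Here $u(z)=\frac1r\sum_jz_j$, and $M$ refers to the rotation action. We have $|u|\le1$ and $\|u\|_2^2=1/r$. By (\ref{cont}), the last integral is at most $2\eta+C(\eta)/(r\eta^2)$, whatever the characters are. So both expectations tend to $0$ as $r\to\infty$.
\end{proof}

\begin{proposition}\label{bohr}
A Tauberian sequence is confined if and only if it is Bohr confined.
\end{proposition}

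\begin{proof}
If $K$ and $L$ are as in the definition of Bohr confinement, choose an open neighbourhood $A$ of the identity with $m_K(LA)<\delta$. Then $A$ and $B=LA$ satisfy Definition \ref{confined}.

Conversely, let $(Y,m)$, $A$, $B$ satisfy Definition \ref{confined} for $\delta$, and put $\varphi(g)=m(A\cap g^{-1}B)/m(A)$. By the spectral theorem, $\varphi$ has the form required in Lemma \ref{sampling}. Moreover $0\le\varphi\le1$, the mean ergodic theorem gives $\avg_{F_k}\varphi\to m(B)<\delta$, and Fatou's lemma gives $\limsup_n\nu_n(1-\varphi)\le\delta$.

Take $p$ from Lemma \ref{sampling} with $\eps=\delta$. It extends continuously to a compactification $K$, and $\int|p|\,dm_K=\lim_k\avg_{F_k}|p|<2\delta$. So the closed set $L=\{|p|\ge1/2\}$ has measure less than $4\delta$. If $\iota(g)\notin L$, then $1<2(1-\varphi(g))+2|\varphi(g)-p(g)|$. Hence $\liminf_n\nu_n(\iota^{-1}L)>1-4\delta$.
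\end{proof}

We can now assemble the main result.

\begin{theorem}\label{principal}
Let $G$ be a countably infinite abelian group, and let $\nu$ be any sequence of probability measures on $G$.

a) The following are equivalent: (E) holds; (E) holds for ergodic systems; $\nu$ is Tauberian and Jamison.

b) (D) holds if and only if $\nu$ is Tauberian and not Bohr confined. In that case (E) also holds.
\end{theorem}

\begin{proof}
If $\nu$ is Tauberian and Jamison, then (E) follows from Theorem \ref{tauber} and Proposition \ref{jamison}. If either condition fails, Theorem \ref{tauber} or Proposition \ref{gauss} gives an ergodic counterexample. Part b) follows from Corollary \ref{general} and Proposition \ref{bohr}.
\end{proof}

\begin{remark}
For $\nu$ supported on $\Z_+^d$, the same criteria, read in $\Z^d$, apply to the noninvertible $\Z_+^d$-systems of \cite{GR}. Indeed, the natural extension is the inverse limit of copies of $(\mathrm{supp}\,\mu,\mu)$, and its coordinate projections are measure preserving, equivariant and separate points. By Lemma \ref{separable} and (\ref{metric}), it is $\mu$-mean equicontinuous, or $\mu$-mean expansive, exactly when the original system is. The same is true of ergodicity and discrete spectrum.
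\end{remark}

\subsection{Examples and counter-examples}

\begin{example}\label{primes}
Let $\nu_n$ be uniform on the first $n$ primes, or on the first $n$ squares. Then (E) holds and (D) fails.
\end{example}

\begin{proof}
In both cases $M$ is bounded on $\ell^2(\Z)$, by theorems of Bourgain \cite{Bar} and Wierdl \cite{Wie}. So $\nu$ is Tauberian. If $\chi(k)=\exp(2\pi ik\theta)$ with $\theta$ irrational, then $\nu_n(\chi)\to0$ by the theorems of Vinogradov and Weyl. Hence $\|\chi-1\|_*\ge1$, and $\nu$ is Jamison.

Let $q$ be the product of the first $l$ odd primes. In $\Z/q\Z$ the units have density $\prod_{p\mid q}(1-1/p)$, and the squares have density $\prod_{p\mid q}(p+1)/(2p)$. Both tend to $0$ as $l\to\infty$, so $\nu$ is Bohr confined.
\end{proof}

The Jamison condition does not follow from the Tauberian one.

\begin{example}
Let $q_j=2^{j^2}$, and let $\nu_n$ be the law of $\sum_{j\le n}(t_j-t_j')q_j$, where the $t_j,t_j'$ are independent and uniform on $\{0,1\}$. Then $\nu$ is Tauberian and not Jamison.
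\end{example}

\begin{proof}
In any action of $\Z$, generated by $T$, we have $A_n=P_1^*\cdots P_n^*P_n\cdots P_1$ with $P_ju=(u+u\circ T^{q_j})/2$. By Rota's theorem \cite{Rota}, the maximal operator of such products of doubly stochastic operators is bounded on $L^2$. So $\nu$ is Tauberian.

The character $\chi_j(k)=\exp(2\pi ik/q_j)$ satisfies $\|\chi_j-1\|_*\le2\pi\sum_{i<j}q_i/q_j\le8\pi4^{-j}$. For large $J$, the products $\prod_{j\in S}\chi_j$ with $S\subset[J,\infty)$ are thus uncountably many characters close to $1$ in $\|\cdot\|_*$.
\end{proof}

\begin{example}\label{short}
Along the F\o lner sequence $F_n=[n^2,n^2+n)$ of $\Z$, some ergodic binary subshift with discrete spectrum is $\mu$-mean expansive.
\end{example}

\begin{proof}
Let $E=[0,4k)$. For $k\le n\le2k$ and $h\in[-n^2,-n^2+2k)$ we have $F_n+h\subset E$. These ranges of $h$ are disjoint, so $M1_E=1$ at more than $2k^2$ points. Hence the sequence is not Tauberian, and Theorem \ref{tauber} applies.
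\end{proof}

Pointwise divergence of such moving averages is classical \cite{BJR}. The partition of this subshift by the symbol at the origin is almost periodic but not mean equicontinuous, so the theorem of \cite{LYZ} also fails for general F\o lner sequences. The example shows as well that the extension to arbitrary F\o lner sequences indicated in \cite[Section 5.1]{GR} needs a pointwise ergodic theorem as a hypothesis.

\begin{example}
For $k=5,6,\dots$ in turn, list the sets $[0,k^2)\cup[l,l+k)$ with $k^2\le l\le2^k$. This F\o lner sequence satisfies (E) and (D), but no weak type $(p,p)$ maximal inequality with $p<\infty$.
\end{example}

\begin{proof}
For $k>2/\alpha$ the second interval contributes less than $\alpha/2$ to an average of $1_E$, and the first is controlled by the Hardy-Littlewood inequality. Each of the finitely many remaining averages exceeds $\alpha$ at no more than $|E|/\alpha$ points. So the sequence is Tauberian, and Corollary \ref{general} applies. On the other hand, $M1_{[0,k)}\ge1/(k+1)$ at more than $2^k-k^2$ points.
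\end{proof}

\begin{example}
Let $G$ be any countably infinite group, and let $\lambda$ be a probability measure whose support generates $G$. Then (E) and (D) hold along $\nu_n=\frac1n\sum_{k=1}^n\lambda^{*k}$.
\end{example}

\begin{proof}
The mean ergodic theorem for contractions shows that $\nu$ is ergodic. Hopf's maximal inequality for Markov operators shows that it is Tauberian on every action. Apply Corollary \ref{general}.
\end{proof}

\section{Amenable group actions}

In this section $G$ is amenable, and not necessarily abelian.

\subsection{Results for a given F\o lner sequence}

\begin{theorem}\label{folner}
For a F\o lner sequence $(F_n)$ the following are equivalent.

1) (E) holds along $(F_n)$.

2) (D) holds along $(F_n)$.

3) $(F_n)$ is Tauberian on $G/N$.

4) $A_nu\to\E(u\mid\mathcal I)$ almost everywhere, for every bounded measurable $u$ and every action on which $N$ acts trivially.

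These conditions hold for every F\o lner sequence of $G$ if and only if $G/N$ is finite.
\end{theorem}

\begin{proof}
F\o lner sequences are ergodic, so 1), 2) and 3) are equivalent by Corollary \ref{general} and Lemma \ref{transfer}.

$3)\Rightarrow4)$ Let $u_k=A_ku$. By the F\o lner property, $A_n(u-u_k)\to0$ uniformly as $n\to\infty$. Therefore
\[
\limsup_n|A_nu-\E(u\mid\mathcal I)|\le M\big(u_k-\E(u\mid\mathcal I)\big).
\]
The right side tends to $0$ in $L^1$ as $k\to\infty$, by the mean ergodic theorem, Lemma \ref{transfer} and (\ref{cont}).

$4)\Rightarrow3)$ If 3) fails, then the sequence is not Tauberian on some compactification $K$. Let $E$ be the union of a sufficiently sparse subsequence of the sets in Lemma \ref{sweep}. Then $m_K(E)<\alpha$, while $\limsup_nA_n1_E\ge\alpha$ almost everywhere. This contradicts 4).

If $G/N$ is finite, then 3) always holds. If it is infinite, take a F\o lner sequence $(F_k)$ and finite sets $H_k\subset G$ whose images in $G/N$ have at least $k|F_k|$ elements. List the sets $F_kh$, $h\in H_k$, in order of $k$. This is again a F\o lner sequence. If $E$ is the image of $F_k$ in $G/N$, then $M1_E=1$ on the image of $H_k^{-1}$. So 3) fails.
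\end{proof}

\subsection{Results for all F\o lner sequences}

For bounded $\varphi:G\to\mathbb C$ the \textbf{Weyl seminorm} is
\[
W(\varphi):=\inf_F\,\sup_{h\in G}\,\avg_{g\in F}|\varphi(gh)|,
\]
where $F$ ranges over the nonempty finite subsets of $G$. For every F\o lner sequence we have $W(\varphi)=\lim_n\sup_h\avg_{F_nh}|\varphi|$. Indeed, for fixed $F$, the average over $F_nh$ differs by $o(1)$, uniformly in $h$, from an average of averages over right translates of $F$.

As in \cite{FGL}, a topological action is \textbf{mean equicontinuous} if $W(g\mapsto d(gx,gy))\to0$ uniformly as $d(x,y)\to0$. For $\Z$ this agrees with the definition used in \cite{GR}, by \cite{QZ}. The last step of the following proof is close to the description of Weyl almost periodic points in \cite{LSS}.

\begin{theorem}\label{topological}
An ergodic system is $\mu$-mean equicontinuous along every F\o lner sequence if and only if the action on the support of $\mu$ is mean equicontinuous.
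\end{theorem}

\begin{proof}
Sufficiency is clear. For necessity assume $X=\mathrm{supp}\,\mu$, so that almost every orbit is dense. By Theorem \ref{sensitive} the system has discrete spectrum. Fix $\eps>0$ and $f\in C(X)$ with $|f|\le1$. Take $p,P,\pi,q$ as in the proof of Theorem \ref{tauber}, with $\|f-q\|_1<\eps$, and put $u=|f-q|$.

We claim that $A_nu\to\int u\,d\mu$ almost everywhere along every F\o lner sequence. By Lemma \ref{separable} and (\ref{q}), the pseudometric $\|u_x-u_y\|_*$ is $\mu$-separable. If $B$ has positive measure and diameter at most $\eta$ for it, then
\[
\Big|A_nu(x)-\frac1{\mu(B)}\int_BA_nu\,d\mu\Big|\le\eta\qquad\text{for all }x\in B\text{ and all }n.
\]
The mean ergodic theorem now gives the claim.

Fix a F\o lner sequence $(F_k)$. Choose finite sets $H_k\subset G$ such that, for $x$ outside a set of measure $2^{-k}$,
\[
\max_{h\in H_k}\avg_{F_kh}u_x\ge\sup_{h\in G}\avg_{F_kh}u_x-1/k.
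\]
List the sets $F_kh$, $h\in H_k$, in order of $k$. Along this F\o lner sequence, the Borel-Cantelli lemma gives $\limsup_nA_nu(x)=W(u_x)$ almost everywhere. By the claim, $W(f_x-q_x)<\eps$ for almost every $x$. Fix such an $x$, with dense orbit and with $P(gx)=\pi(g)P(x)$ for all $g$.

We have $q_x(g)=\Phi(\pi(g))$ for a continuous function $\Phi$ on the compact group $K=\overline{\pi(G)}$. For $a\in K$ put $\varphi^a(g)=\Phi(\pi(g)a)$. F\o lner averages of continuous functions on $K$ converge uniformly to their integrals, and they do so uniformly over compact subsets of $C(K)$. So $F=F_k$, for large $k$, satisfies
\begin{gather}
\sup_h\avg_{g\in F}|f(ghx)-q_x(gh)|<\eps,\label{w1}\\
W(\varphi^a-\varphi^b)\le\avg_F|\varphi^a-\varphi^b|+\eps\qquad\text{for all }a,b\in K.\label{w2}
\end{gather}
Given $y\in X$, choose $h_i\in G$ such that $h_ix\to y$ and $\pi(h_i)$ converges, say to $a(y)$. Replacing $h$ by $hh_i$ in (\ref{w1}) and passing to the limit gives
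\[
\sup_h\avg_{g\in F}|f_y(gh)-\varphi^{a(y)}(gh)|\le\eps.
\]
Suppose $y,z$ are so close that $|f(gy)-f(gz)|\le\eps$ for all $g\in F$. Then $\avg_F|\varphi^{a(y)}-\varphi^{a(z)}|\le3\eps$. By (\ref{w2}), $W(\varphi^{a(y)}-\varphi^{a(z)})\le4\eps$, and hence $W(f_y-f_z)\le6\eps$. Since $f$ and $\eps$ were arbitrary, (\ref{metric}) shows that the action is mean equicontinuous.
\end{proof}

\end{document}
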